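\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[The equality case in the fundamental gap theorem]{The equality case in the fundamental gap theorem\\ for convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger eigenvalue problem
\[
-\Delta u+Vu=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$, $N\geq2$, is a convex domain of diameter $D<\infty$ and $V$ is any convex potential. We prove that the Andrews--Clutterbuck inequality $\lambda_2-\lambda_1\geq 3\pi^2/D^2$ is always strict. This follows from the estimate
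\[
\lambda_2-\lambda_1\geq\frac{3\pi^2}{D^2}+\frac1{300\,D^8}\int_\Omega\dist(x,L)^6\,u_2^2\,dx,
\]
which holds for a suitable straight line $L$ and normalized second eigenfunction $u_2$, with the same constant in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded open convex set of diameter $D$ and let $V:\Omega\to\R$ be convex. We consider the problem
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
-\Delta u+Vu=\lambda u&\text{ in }\Omega\\
u=0&\text{ on }\partial\Omega.
\end{array}\right.
\end{equation}
No regularity of $\partial\Omega$ or $V$ is assumed. By convexity $V$ is continuous and bounded below, but it may be unbounded near the boundary. The eigenvalues $\lambda_1<\lambda_2\leq\dots$ of \eqref{problem} are those of the closure of the form $\int_\Omega(|\nabla v|^2+Vv^2)\,dx$, $v\in C_c^\infty(\Omega)$.

This paper concerns the \emph{fundamental gap} $\Gamma=\lambda_2-\lambda_1$. The lower bound
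\begin{equation}\label{gap}
\Gamma\geq\frac{3\pi^2}{D^2}
\end{equation}
was conjectured by van den Berg \cite{vdB}, Yau \cite{Yau} and Ashbaugh and Benguria \cite{AB}. It was obtained with smaller constants in \cite{SWYY,YZ}, for $N=1$ by Lavine \cite{Lavine}, and in every dimension by Andrews and Clutterbuck \cite{AC}.

For $N=1$ equality holds in \eqref{gap} exactly when $V$ is constant \cite{Lavine}. For $N\geq2$ and $V\equiv0$ equality was excluded by Amato, Bucur and Fragal\`a \cite{ABF}, in answer to a question of Yau. On the other hand, it is shown in the recent preprint \cite{Inf} that on \emph{every fixed} convex domain the infimum of $\Gamma$ over convex potentials is $3\pi^2/D^2$. Whether equality can occur for a general convex potential is recorded there as an open question.

Our main result shows that it cannot.

\begin{theorem}\label{main}
Let $N\geq2$, let $\Omega\subset\R^N$ be a bounded open convex set of diameter $D$ and let $V:\Omega\to\R$ be convex. There exist a straight line $L\subset\R^N$ and an eigenfunction $u_2$ for $\lambda_2$, with $\|u_2\|_{L^2(\Omega)}=1$, such that
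\begin{equation}\label{mainineq}
\lambda_2-\lambda_1\geq\frac{3\pi^2}{D^2}+\frac1{300\,D^8}\int_\Omega\dist(x,L)^6\,u_2^2\,dx.
\end{equation}
In particular $\lambda_2-\lambda_1>3\pi^2/D^2$.
\end{theorem}

Together with \cite{Lavine} this determines all equality cases: \emph{equality holds in \eqref{gap} if and only if $N=1$ and $V$ is constant}. The remainder can also be estimated without reference to the eigenfunction.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main},
\begin{equation}\label{cor1}
\lambda_2-\lambda_1\geq\frac{3\pi^2}{D^2}+\frac{(N-1)^6}{19200\,D^8\,(\lambda_2-\inf_\Omega V)^3}.
\end{equation}
If moreover $B\subset\Omega$ is a ball of radius $r$ and $M:=\sup_BV-\inf_\Omega V<\infty$, then
\begin{equation}\label{cor2}
\lambda_2-\lambda_1\geq\frac{3\pi^2}{D^2}+\frac{10^{-8}\,r^6}{D^8\,(1+r^2M)^3}.
\end{equation}
\end{corollary}

Some comments are in order. The closest earlier result is the following.

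\begin{theorem}[\cite{ABF}]\label{thmABF}
Let $N\geq2$ and $V\equiv0$, and let $w$ be the width of $\Omega$. There exists $c_N>0$, depending only on $N$, such that
\[
\lambda_2-\lambda_1\geq\frac{3\pi^2}{D^2}+c_N\frac{w^6}{D^8}.
\]
\end{theorem}

Width and inradius are comparable up to a dimensional factor, so Theorem \ref{thmABF} is contained in the case $M=0$ of \eqref{cor2}. When potentials are allowed, \cite{Inf} shows that no positive remainder depending on $\Omega$ alone can exist. Thus some dependence on $V$, as in \eqref{mainineq}--\eqref{cor2}, is unavoidable.

Next, \eqref{mainineq} describes what must happen when \eqref{gap} is almost an equality. A small width forces only one direction to collapse, whereas \eqref{mainineq} forces $u_2^2\,dx$ to collapse in $N-1$ directions, at a rate independent of $N$, $\Omega$ and $V$ once $D$ is fixed. We do not claim that the exponent $6$ is optimal, see Remark \ref{rem}.

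We now outline the proof. Let $u_1>0$ be the normalized first eigenfunction. Then $\Gamma$ is the best constant in the Poincar\'e inequality for the measure $\mu=u_1^2\,dx$, and it is attained by $f=u_2/u_1$. As in \cite{ABF}, we combine the log-concavity estimate for $u_1$ of \cite{AC} with the reduction to segments that goes back to Payne and Weinberger \cite{PW}. We use this reduction in the form of the localization lemma of \cite{LS,KLS}.

A segment of length $\ell$ yields a gain of order $(D-\ell)^3$, as already observed in \cite{ABF}. By itself this is not enough, because a convex set may be filled by segments of length $D$: a circular sector of opening $\pi/3$ is an example. However, it cannot be filled by \emph{parallel} segments of length $D$.

To exploit this, we choose coordinates $x=(x_1,x')$ with $\int\nabla f\,d\mu$ along the first axis. Before localizing, we write $\mu$ as a mixture of the measures obtained by multiplying it by Gaussians in $x'$. For these measures a segment yields a gain also when it is oblique, and a segment which is neither short nor oblique must lie near one fixed line. The price is that $f$ does not have mean zero for the single measures of the mixture. The choice of the axis makes this loss quadratic in the curvature of the Gaussian, while the gain is linear, and so the loss can be absorbed. Gaussian decompositions of this kind come from Eldan's stochastic localization \cite{Eldan}; see \cite{KP,Klartag} for their use in spectral gap estimates.

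The plan of the paper is the following. Section \ref{sec1d} contains the one-dimensional estimate. In Section \ref{secloc} we prove an improved Poincar\'e inequality for each measure of the mixture, and in Section \ref{secgauss} we estimate the loss and obtain \eqref{mainineq} for smooth data. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{secproof}.

\section{A lower bound for one-dimensional weighted problems}\label{sec1d}

Let $0<\ell\leq\pi$ and $\beta\geq0$. Throughout this section $\varrho$ is a smooth, positive and bounded function on $(0,\ell)$ such that
\begin{equation}\label{mod1d}
(\log\varrho)'(\tau)-(\log\varrho)'(\sigma)\leq-4\tan\frac{\tau-\sigma}2-\beta(\tau-\sigma),\qquad 0<\sigma<\tau<\ell.
\end{equation}
We look for constants $\nu$ such that
\begin{equation}\label{poinc1d}
\int_0^\ell (g')^2\varrho\geq\nu\int_0^\ell g^2\varrho\qquad\text{for all }g\in C^1([0,\ell])\text{ with }\int_0^\ell g\varrho=0.
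\end{equation}
The first lemma is an elliptic version of the two-point comparison of \cite{AC} (see also \cite{Ni}). We include its short proof.

\begin{lemma}\label{comparison}
Let $\nu>0$ and let $\varphi\in C^2([0,\ell/2))$ satisfy $\varphi(0)=0$, $\varphi'>0$ and
\begin{equation}\label{super}
\varphi''-(2\tan s+\beta s)\varphi'\leq-\nu\varphi\qquad\text{in }[0,\ell/2).
\end{equation}
Then \eqref{poinc1d} holds.
\end{lemma}

\begin{proof}
Let $I\subset(0,\ell)$ be a compact interval. Let $\nu_I$ be the first positive eigenvalue of
\begin{equation}\label{neumann}
\phi''+(\log\varrho)'\phi'=-\nu_I\phi\ \text{ in }I,\qquad\phi'=0\ \text{ on }\partial I,
\end{equation}
and let $\phi$ be a corresponding eigenfunction. It suffices to show that $\nu_I\geq\nu$, because \eqref{poinc1d} then follows by letting $I$ increase to $(0,\ell)$ in the Poincar\'e inequality on $I$.

Fix $\alpha\in(0,1)$ and put $\psi=\varphi^\alpha$. Since $\psi''\leq\alpha\varphi^{\alpha-1}\varphi''$, we get from \eqref{super}
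\begin{equation}\label{superpsi}
\psi''-(2\tan s+\beta s)\psi'\leq-\alpha\nu\psi\qquad\text{in }(0,\ell/2).
\end{equation}
The quotient $(\phi(\tau)-\phi(\sigma))/\psi(\frac{\tau-\sigma}2)$, defined for $\sigma<\tau$ in $I$, tends to zero as $\tau-\sigma\to0$. After possibly changing the sign of $\phi$, it therefore attains a maximum $m>0$. Thus
\[
Z(\sigma,\tau):=\phi(\tau)-\phi(\sigma)-m\,\psi\Big(\frac{\tau-\sigma}2\Big)\leq0,
\]
with equality at some pair $\sigma_0<\tau_0$. Put $s=(\tau_0-\sigma_0)/2$.

If $\tau_0$ were the right endpoint of $I$, then $\partial_\tau Z(\sigma_0,\tau_0)=-\frac m2\psi'(s)<0$, and $Z$ would be positive for slightly smaller $\tau$. In the same way $\sigma_0$ is not the left endpoint. So the maximum of $Z$ is interior, and
\[
\phi'(\sigma_0)=\phi'(\tau_0)=\frac m2\psi'(s)>0,\qquad \phi''(\tau_0)-\phi''(\sigma_0)\leq m\psi''(s),
\]
where the last inequality comes from the second derivative of $Z$ in the direction $(-1,1)$. By \eqref{neumann}, \eqref{mod1d} and \eqref{superpsi},
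\[
-\nu_I\,m\psi(s)=-\nu_I\big(\phi(\tau_0)-\phi(\sigma_0)\big)\leq m\big[\psi''(s)-(2\tan s+\beta s)\psi'(s)\big]\leq-\alpha\nu\,m\psi(s).
\]
Hence $\nu_I\geq\alpha\nu$, and we let $\alpha\to1$.
\end{proof}

\begin{proposition}\label{prop1d}
Inequality \eqref{poinc1d} holds with
\[
\nu=3+\max\Big\{2\cos^3\frac\ell2,\ \frac{6\beta}{12+\beta}\Big\}.
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{comparison} with two different functions.

\medskip
\emph{STEP 1. The gain due to the length.}

Let $k=2+\frac12\cos^3\frac\ell2$ and $\varphi(s)=\sin(ks)/\cos s$. Then $\varphi(0)=0$ and
\[
\varphi''-2\tan s\,\varphi'=-(k^2-1)\varphi,\qquad \cos^2s\,\varphi'(s)=P(k,s),
\]
where $P(k,s)=k\cos ks\cos s+\sin ks\sin s$. We have $P(2,s)=2\cos^3s$. Moreover, for $2\leq k\leq3$ and $0\leq s\leq\pi/2$,
\[
|\partial_kP|=\big|(\cos s+s\sin s)\cos ks-ks\cos s\sin ks\big|\leq\frac\pi2+\frac{3\pi}4<4.
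\]
Here we used that $\cos s+s\sin s$ is increasing and that $s\cos s\leq\frac\pi2\sin s\cos s\leq\frac\pi4$. With our choice of $k$ it follows that
\[
P(k,s)\geq2\cos^3s-2\cos^3\frac\ell2>0\qquad\text{for }0\leq s<\frac\ell2.
\]
So $\varphi'>0$, and \eqref{super} holds with $\nu=k^2-1\geq3+4(k-2)=3+2\cos^3\frac\ell2$.

\medskip
\emph{STEP 2. The gain due to $\beta$.}

Write $z=\sin s$ and let $\varphi=z+\frac\beta{12}z^3$, so that $\varphi(0)=0$ and $\varphi'>0$ in $[0,\pi/2)$. In the variable $z$ the operator $\partial_s^2-2\tan s\,\partial_s$ becomes $(1-z^2)\partial_z^2-3z\,\partial_z$. Hence
\[
\varphi''-2\tan s\,\varphi'=-3\varphi+\frac\beta2z-\beta z^3.
\]
Also $s\varphi'\geq s\cos s\geq z(1-z^2)$. Since $\varphi\leq(1+\frac\beta{12})z$, we conclude that
\[
\varphi''-(2\tan s+\beta s)\varphi'\leq-3\varphi-\frac\beta2z\leq-\Big(3+\frac{6\beta}{12+\beta}\Big)\varphi.\qedhere
\]
\end{proof}

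\section{An improved Poincar\'e inequality with Gaussian weights}\label{secloc}

In this section and in the next one we assume that $N\geq2$ and
\begin{equation}\label{H}\tag{H}
\begin{array}{c}
\partial\Omega\text{ is smooth with positive principal curvatures},\\[2pt]
V\in C^\infty(\overline\Omega)\text{ is convex},\qquad D=\pi.
\end{array}
\end{equation}
We denote by $u_1>0$ the first eigenfunction, normalized so that $\mu:=u_1^2\,dx$ is a probability measure. We shall use two known results.

\begin{theorem}[{\cite[Theorem 1.5]{AC}}]\label{thmAC}
Assume \eqref{H}. For all distinct $x,z\in\Omega$,
\[
\big(\nabla\log u_1(z)-\nabla\log u_1(x)\big)\cdot\frac{z-x}{|z-x|}\leq-2\tan\frac{|z-x|}2.
\]
\end{theorem}

\begin{theorem}[{Localization lemma, \cite{LS} and \cite[Corollary 2.4]{KLS}}]\label{thmKLS}
Let $\Omega\subset\R^N$ be bounded, open and convex, and let $F_1,F_2\in C(\overline\Omega)$ satisfy $\int_\Omega F_1=0$ and $\int_\Omega F_2>0$. Then there exist $a,b\in\overline\Omega$, possibly equal, and an affine function $J:[0,1]\to[0,\infty)$, $J\not\equiv0$, such that
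\[
\int_0^1F_1\big(a+t(b-a)\big)J(t)^{N-1}dt=0,\qquad\int_0^1F_2\big(a+t(b-a)\big)J(t)^{N-1}dt>0.
\]
\end{theorem}

We write $x=(x_1,x')\in\R\times\R^{N-1}$ and denote by $\nabla'$ the gradient in $x'$. The direction of the first axis is arbitrary for the moment. Once it is fixed, we take points $a^*,b^*\in\overline\Omega$ at which $x_1$ is minimal and maximal respectively, and we place the origin so that
\begin{equation}\label{origin}
a^*+b^*=0.
\end{equation}
In particular $0\in\overline\Omega$, so $|x|\leq\pi$ in $\Omega$. The next lemma says that a long segment which is almost parallel to the first axis is close to it.

\begin{lemma}\label{geom}
For all $a,b\in\overline\Omega$ and every point $x$ of the segment $[a,b]$,
\[
|x'|^2\leq\frac94\big(\pi^2-(b_1-a_1)^2\big).
\]
\end{lemma}

\begin{proof}
Put $v=b-a$, $v^*=b^*-a^*$ and $c=(a+b)/2$. We may assume that $v_1\geq0$, and then $v_1\leq v_1^*$. By \eqref{origin},
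\[
b-a^*=\frac{v+v^*}2+c,\qquad b^*-a=\frac{v+v^*}2-c.
\]
Both vectors have length at most $\pi$, so the parallelogram identity gives
\[
|c|^2\leq\pi^2-\frac14|v+v^*|^2\leq\pi^2-v_1^2.
\]
We also have $|v'|^2\leq\pi^2-v_1^2$. The assertion follows from $|x'|\leq|c|+\frac12|v'|$.
\end{proof}

Let $G$ be the centered Gaussian density on $\R^{N-1}$ with covariance $3I$, that is
\[
G(y)=(6\pi)^{-\frac{N-1}2}e^{-|y|^2/6}.
\]
For $y\in\R^{N-1}$ we set
\begin{equation}\label{muy}
d\mu_y(x):=G(y-x')\,d\mu(x),\qquad\text{so that}\qquad\mu=\int_{\R^{N-1}}\mu_y\,dy.
\end{equation}
We also introduce the function
\begin{equation}\label{R}
R(x):=\frac1{1400}\Big(\frac{|x'|}\pi\Big)^6,\qquad 0\leq R\leq\frac1{1400}\ \text{ in }\Omega.
\end{equation}
The main result of this section is the following.

\begin{proposition}\label{proploc}
Assume \eqref{H} and \eqref{origin}. If $y\in\R^{N-1}$ and $g\in C^1(\overline\Omega)$ satisfies $\int g\,d\mu_y=0$, then
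\begin{equation}\label{improved}
\int\Big(|\nabla g|^2-\frac1{36}|\nabla'g|^2\Big)d\mu_y\geq\int(3+R)\,g^2\,d\mu_y.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{improved} fails. Let $\rho(x)=G(y-x')u_1(x)^2$ be the density of $\mu_y$.

\medskip
\emph{STEP 1. Reduction to a segment.}

We apply Theorem \ref{thmKLS} to
\[
F_1=g\rho,\qquad F_2=\Big((3+R)g^2-|\nabla g|^2+\frac1{36}|\nabla'g|^2\Big)\rho.
\]
The points $a,b$ so obtained are distinct, because $F_1(a)=0$ implies $F_2(a)\leq0$. Put
\[
\ell=|b-a|,\qquad e=\frac{b-a}\ell,\qquad\zeta=|e'|^2,\qquad\delta=1-\frac{\ell^2}{\pi^2},
\]
so that $\zeta,\delta\in[0,1]$. We parametrize the segment by $a+\tau e$, $0\leq\tau\leq\ell$, and set $\varrho(\tau)=\rho(a+\tau e)J(\tau/\ell)^{N-1}$. With all functions evaluated along the segment, we have $\int_0^\ell g\varrho=0$ and
\begin{equation}\label{contra}
\int_0^\ell\Big(|\nabla g|^2-\frac1{36}|\nabla'g|^2\Big)\varrho<\int_0^\ell(3+R)g^2\varrho.
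\end{equation}

\medskip
\emph{STEP 2. The Poincar\'e constant of the segment.}

By strict convexity the open segment lies in $\Omega$, so $\varrho$ is smooth, positive and bounded on $(0,\ell)$. The function $\log J$ is concave, and the second derivative of $\log G(y-x')$ along the segment equals $-\zeta/3$. Hence, by Theorem \ref{thmAC}, $\varrho$ satisfies \eqref{mod1d} with $\beta=\zeta/3$. For this value $\frac{6\beta}{12+\beta}\geq\frac6{37}\zeta$. Moreover $\cos\frac\ell2\geq1-\frac\ell\pi\geq\frac\delta2$. Using $\max\{A,B\}\geq\frac14A+\frac34B$ in Proposition \ref{prop1d}, we find
\begin{equation}\label{onsegment}
\int_0^\ell(e\cdot\nabla g)^2\varrho\geq\Big(3+\frac{\delta^3}{16}+\frac9{74}\zeta\Big)\int_0^\ell g^2\varrho.
\end{equation}
On the other hand, the Cauchy--Schwarz inequality gives
\[
(e\cdot\nabla g)^2\leq\Big(e_1^2+\frac{36}{35}\zeta\Big)\Big((\partial_1g)^2+\frac{35}{36}|\nabla'g|^2\Big)
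=\Big(1+\frac\zeta{35}\Big)\Big(|\nabla g|^2-\frac1{36}|\nabla'g|^2\Big).
\]
Since $\frac9{74}-\frac3{35}=\frac{93}{2590}>\frac1{28}$ and $0\le\zeta\leq1$,
\[
\frac{3+\frac{\delta^3}{16}+\frac9{74}\zeta}{1+\frac\zeta{35}}\geq3+\frac{35}{36}\cdot\frac{\delta^3+\zeta^3}{28}\geq3+\frac5{576}(\delta+\zeta)^3.
\]
Therefore \eqref{onsegment} yields
\begin{equation}\label{onsegment2}
\int_0^\ell\Big(|\nabla g|^2-\frac1{36}|\nabla'g|^2\Big)\varrho\geq\Big(3+\frac5{576}(\delta+\zeta)^3\Big)\int_0^\ell g^2\varrho.
\end{equation}

\medskip
\emph{STEP 3. Conclusion.}

We have $\pi^2-(b_1-a_1)^2=\pi^2-\ell^2+\ell^2\zeta\leq\pi^2(\delta+\zeta)$. By Lemma \ref{geom}, on the whole segment
\[
R\leq\frac{729}{64\cdot1400}(\delta+\zeta)^3\leq\frac5{576}(\delta+\zeta)^3.
\]
So \eqref{onsegment2} contradicts \eqref{contra}.
\end{proof}

\section{The estimate of the gap in smooth domains}\label{secgauss}

We continue to assume \eqref{H}. Let $u_2$ be an $L^2$-normalized eigenfunction for $\lambda_2$ and let $f=u_2/u_1$. Both eigenfunctions are smooth up to the boundary and vanish on it, and the normal derivative of $u_1$ does not vanish by Hopf's lemma. Hence $f\in C^\infty(\overline\Omega)$ (see \cite{SWYY}). Clearly $\int f\,d\mu=0$ and $\int f^2d\mu=1$. From $\operatorname{div}(u_1^2\nabla f)=-\Gamma u_1^2f$ we obtain
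\begin{equation}\label{weak}
\int\nabla f\cdot\nabla g\,d\mu=\Gamma\int fg\,d\mu\qquad\text{for all }g\in C^1(\overline\Omega).
\end{equation}
The variational characterization of $\lambda_2$, applied to $(g-\int g\,d\mu)u_1$, gives
\begin{equation}\label{poinc}
\Gamma\int\Big(g-\int g\,d\mu\Big)^2d\mu\leq\int|\nabla g|^2d\mu\qquad\text{for all }g\in C^1(\overline\Omega).
\end{equation}
Recall also that $\Gamma\geq3$ by \eqref{gap}.

We now fix the first axis parallel to the vector $\int\nabla f\,d\mu$, or arbitrarily if this vector vanishes. In both cases
\begin{equation}\label{axis}
\int\nabla'f\,d\mu=0.
\end{equation}
The origin is then chosen according to \eqref{origin}. To apply Proposition \ref{proploc} we must subtract from $f$ its mean
\[
h(y):=\frac1{\mu_y(\Omega)}\int f\,d\mu_y.
\]
This is a continuous function with $|h|\leq\max|f|$. Put
\[
\mathcal E:=\int_{\R^{N-1}}h(y)^2\mu_y(\Omega)\,dy,\qquad\mathcal T:=\int|\nabla'f|^2d\mu.
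\]
The next lemma bounds the loss $\mathcal E$. It is the only place where \eqref{axis} is needed.

\begin{lemma}\label{loss}
We have $\mathcal E\leq\frac2{243}\,\mathcal T$.
\end{lemma}

\begin{proof}
Consider the smooth function
\[
\Phi(x'):=\int_{\R^{N-1}}h(y)G(y-x')\,dy.
\]

\emph{STEP 1. We show that
\begin{equation}\label{hessian}
\int|D^2\Phi|^2d\mu\leq\frac29\,\mathcal E,
\end{equation}
where $|\cdot|$ denotes the Hilbert--Schmidt norm.}

Let $\xi$ be a standard Gaussian vector in $\R^{N-1}$ and let $S$ be a symmetric matrix with $|S|=1$. Differentiating $G$ twice we get
\[
\operatorname{tr}\big(S\,D^2\Phi(x')\big)=\frac13\,\mathbb E\Big[h(x'+\sqrt3\,\xi)\,\big(S\xi\cdot\xi-\operatorname{tr}S\big)\Big].
\]
Diagonalizing $S$ one sees that $\mathbb E\big[(S\xi\cdot\xi-\operatorname{tr}S)^2\big]=2$. We apply the Cauchy--Schwarz inequality and take the supremum over $S$. This gives
\[
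|D^2\Phi(x')|^2\leq\frac29\int_{\R^{N-1}}h(y)^2G(y-x')\,dy,
\]
and \eqref{hessian} follows by integration with respect to $\mu$.

\medskip
\emph{STEP 2. Conclusion.}

By the definition of $h$ and Fubini's theorem,
\[
\mathcal E=\int_{\R^{N-1}}h(y)\Big(\int f\,d\mu_y\Big)dy=\int f\,\Phi\,d\mu.
\]
Since $\Phi$ does not depend on $x_1$, \eqref{weak} and \eqref{axis} give
\[
\Gamma\mathcal E=\int\nabla'f\cdot\nabla'\Phi\,d\mu=\int\nabla'f\cdot\Big(\nabla'\Phi-\int\nabla'\Phi\,d\mu\Big)d\mu.
\]
We apply \eqref{poinc} to each component of $\nabla'\Phi$ and then use \eqref{hessian}:
\[
\Gamma^2\mathcal E^2\leq\frac{\mathcal T}\Gamma\int|D^2\Phi|^2d\mu\leq\frac2{9\Gamma}\,\mathcal T\mathcal E.
\]
Hence $\mathcal E\leq\frac2{9\Gamma^3}\mathcal T\leq\frac2{243}\mathcal T$.
\end{proof}

\begin{proposition}\label{propsmooth}
Assume \eqref{H}. In the coordinates fixed above,
\begin{equation}\label{smooth}
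\Gamma\geq3+\frac1{2800}\int_\Omega\Big(\frac{|x'|}\pi\Big)^6u_2^2\,dx+\frac1{360}\,\mathcal T.
\end{equation}
\end{proposition}

\begin{proof}
We apply Proposition \ref{proploc} to $g=f-h(y)$ and integrate in $y$. By \eqref{muy} and \eqref{weak} we obtain
\begin{equation}\label{summed}
\Gamma-\frac1{36}\mathcal T\geq\int_{\R^{N-1}}\int(3+R)\big(f-h(y)\big)^2d\mu_y\,dy.
\end{equation}
Since $h(y)$ is the mean of $f$ with respect to $\mu_y$,
\[
\int_{\R^{N-1}}\int\big(f-h(y)\big)^2d\mu_y\,dy=1-\mathcal E.
\]
Moreover $(f-h)^2\geq\frac12f^2-h^2$, so by \eqref{R}
\[
\int_{\R^{N-1}}\int R\,\big(f-h(y)\big)^2d\mu_y\,dy\geq\frac12\int Rf^2d\mu-\frac{\mathcal E}{1400}.
\]
Substituting in \eqref{summed},
\[
\Gamma\geq3+\frac12\int Rf^2d\mu+\frac1{36}\mathcal T-\Big(3+\frac1{1400}\Big)\mathcal E.
\]
By Lemma \ref{loss} we have $(3+\frac1{1400})\mathcal E\leq\frac1{40}\mathcal T$. As $f^2d\mu=u_2^2\,dx$ and $\frac1{36}-\frac1{40}=\frac1{360}$, this proves \eqref{smooth}.
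\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
We first treat smooth data and then argue by approximation.

\medskip
\emph{STEP 1. Smooth data.}

Suppose that \eqref{H} holds, except that the diameter $D$ is arbitrary. Replacing $\Omega$ by $\frac\pi D\Omega$ and $V$ by $\frac{D^2}{\pi^2}V(\frac D\pi\,\cdot)$ multiplies the eigenvalues by $D^2/\pi^2$. So Proposition \ref{propsmooth} provides a line $L$, which meets $\overline\Omega$, such that
\[
\Gamma\geq\frac{3\pi^2}{D^2}+\frac{\pi^2}{2800\,D^8}\int_\Omega\dist(x,L)^6u_2^2\,dx.
\]
Since $\pi^2/2800>1/300$, this gives \eqref{mainineq}.

\medskip
\emph{STEP 2. General data.}

Adding a constant to $V$, we may assume that $V\geq0$. The form domain $X$ is then the completion of $C_c^\infty(\Omega)$ for the norm $\big(\int_\Omega(|\nabla v|^2+Vv^2)\big)^{1/2}$. It is continuously embedded in $H_0^1(\Omega)$, hence compactly in $L^2(\Omega)$.

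Choose smooth convex domains $\Omega_n$ with positive principal curvatures, such that $\overline{\Omega}_n\subset\Omega$ and every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. Their diameters $D_n$ tend to $D$. By mollification we find convex functions $V_n\in C^\infty(\overline\Omega_n)$ with $|V_n-V|\leq1/n$ in $\Omega_n$. Let $\lambda_j^n$ be the eigenvalues of $-\Delta+V_n$ in $\Omega_n$.

Extending functions by zero we have $H_0^1(\Omega_n)\subset X$, so the min-max principle gives $\lambda_j\leq\lambda_j^n+1/n$. Conversely, any finite-dimensional subspace of $C_c^\infty(\Omega)$ is contained in $H_0^1(\Omega_n)$ for large $n$. Since $C_c^\infty(\Omega)$ is dense in $X$, this gives $\limsup_n\lambda_j^n\leq\lambda_j$. Thus $\lambda_j^n\to\lambda_j$ for every $j$.

By STEP 1 there are normalized eigenfunctions $u_2^n$ and lines $L_n$ meeting $\overline\Omega$ such that
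\begin{equation}\label{approx}
\lambda_2^n-\lambda_1^n\geq\frac{3\pi^2}{D_n^2}+\frac1{300\,D_n^8}\int_{\Omega_n}\dist(x,L_n)^6(u_2^n)^2\,dx.
\end{equation}
The sequence $(u_2^n)$ is bounded in $X$. Along a subsequence it converges to some $u_2$, weakly in $X$ and strongly in $L^2(\Omega)$, so that $\|u_2\|_{L^2(\Omega)}=1$. Testing the equation of $u_2^n$ with a function in $C_c^\infty(\Omega)$ and passing to the limit, we see that $u_2$ is an eigenfunction for $\lambda_2$. Along a further subsequence $\dist(\cdot,L_n)\to\dist(\cdot,L)$ uniformly in $\Omega$, for some line $L$. Letting $n\to\infty$ in \eqref{approx} we obtain \eqref{mainineq}.

Finally, for $N\geq2$ the line $L$ has Lebesgue measure zero, so the integral in \eqref{mainineq} is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $L$ and $u_2$ be given by Theorem \ref{main}, and take coordinates in which $L$ is the first axis. Integrating by parts,
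\[
N-1=-2\int_\Omega u_2\,x'\cdot\nabla'u_2\,dx\leq2\Big(\int_\Omega|x'|^2u_2^2\,dx\Big)^{\frac12}\big(\lambda_2-\inf_\Omega V\big)^{\frac12}.
\]
By Jensen's inequality it follows that
\begin{equation}\label{uncertainty}
\int_\Omega|x'|^6u_2^2\,dx\geq\Big(\int_\Omega|x'|^2u_2^2\,dx\Big)^3\geq\frac{(N-1)^6}{64\,(\lambda_2-\inf_\Omega V)^3}.
\end{equation}
Together with \eqref{mainineq} this proves \eqref{cor1}.

To prove \eqref{cor2}, take the center of $B$ as the origin. The functions
\[
(c_1x_1+c_2x_2)(r^2-|x|^2)_+,\qquad c_1,c_2\in\R,
\]
form a two-dimensional subspace of the form domain. On it the Rayleigh quotient of $-\Delta$ equals $\frac{(N+2)(N+6)}{2r^2}$. Since $N+2\leq4(N-1)$ and $N+6\leq8(N-1)$, the min-max principle gives
\[
\lambda_2-\inf_\Omega V\leq\frac{(N+2)(N+6)}{2r^2}+M\leq\frac{16(N-1)^2(1+r^2M)}{r^2}.
\]
We insert this in \eqref{cor1} and note that $19200\cdot16^3<10^8$.
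\end{proof}

\begin{remark}\label{rem}
The best exponent in Theorem \ref{main} is not determined here. For $V\equiv0$ and $\Omega=(0,1)\times(0,\varepsilon)^{N-1}$, $\varepsilon<1$, we have $\Gamma=3\pi^2$ and $D^2=1+(N-1)\varepsilon^2$, so that $\Gamma-3\pi^2/D^2$ is of order $\varepsilon^2$. Hence the term $\dist(x,L)^6/D^8$ in \eqref{mainineq} cannot be replaced by a positive multiple of $\dist(x,L)^q/D^{q+2}$ with $0<q<2$. Our argument does not decide the range $2\leq q<6$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} V. Amato, D. Bucur, I. Fragal\`a, \emph{The geometric size of the fundamental gap}, arXiv:2407.01341.

\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem{AB} M.S. Ashbaugh, R. Benguria, \emph{Optimal lower bound for the gap between the first two eigenvalues of one-dimensional Schr\"odinger operators with symmetric single-well potentials}, Proc. Amer. Math. Soc. 105 (1989), 419--424.

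\bibitem{vdB} M. van den Berg, \emph{On condensation in the free-boson gas and the spectrum of the Laplacian}, J. Statist. Phys. 31 (1983), 623--637.

\bibitem{Eldan} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem{KLS} R. Kannan, L. Lov\'asz, M. Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. 13 (1995), 541--559.

\bibitem{Klartag} B. Klartag, \emph{Logarithmic bounds for isoperimetry and slices of convex sets}, Ars Inven. Anal. (2023), Paper No. 4.

\bibitem{KP} B. Klartag, E. Putterman, \emph{Spectral monotonicity under Gaussian convolution}, Ann. Fac. Sci. Toulouse Math. 32 (2023), 939--967.

\bibitem{Lavine} R. Lavine, \emph{The eigenvalue gap for one-dimensional convex potentials}, Proc. Amer. Math. Soc. 121 (1994), 815--821.

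\bibitem{LS} L. Lov\'asz, M. Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms 4 (1993), 359--412.

\bibitem{Ni} L. Ni, \emph{Estimates on the modulus of expansion for vector fields solving nonlinear equations}, J. Math. Pures Appl. 99 (2013), 1--16.

\bibitem{PW} L.E. Payne, H.F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem{SWYY} I.M. Singer, B. Wong, S.-T. Yau, S.S.-T. Yau, \emph{An estimate of the gap of the first two eigenvalues in the Schr\"odinger operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 319--333.

\bibitem{Yau} S.-T. Yau, \emph{Nonlinear analysis in geometry}, Monographies de L'Enseignement Math\'ematique 33, Geneva, 1986.

\bibitem{YZ} Q.H. Yu, J.Q. Zhong, \emph{Lower bounds of the gap between the first and second eigenvalues of the Schr\"odinger operator}, Trans. Amer. Math. Soc. 294 (1986), 341--349.

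\bibitem{Inf} \emph{The infimum of the fundamental gap over convex potentials in Euclidean space}, preprint, arXiv:2612.49514.

\end{thebibliography}

\end{document}
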